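\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathsf V}
\newcommand{\h}{\hbar}
\newcommand{\bv}{\mathbf v}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pn}{\mathfrak p(n)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

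\title{Quaternionic quiver varieties and the periplectic Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a geometric construction of the Yangian $R$-matrix of the periplectic Lie superalgebra $\pn$, for every $n$. This $R$-matrix depends on the sum as well as on the difference of its spectral parameters, unlike the $R$-matrices of complex quiver varieties with or without potential. We obtain it from real manifolds: quiver varieties with one quaternionic vertex and a real potential. We prove that stable envelopes exist and are unique on these manifolds, compute them by explicit weight functions, and show that they transform by Nazarov's periplectic $R$-matrix. As an application we find the Bethe ansatz for periplectic spin chains and prove that it is complete for generic parameters.
\end{abstract}

\maketitle

\section{Introduction}

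Stable envelopes make the equivariant cohomology of Nakajima quiver varieties a module over a Yangian \cite{MO}. Rim\'anyi and Rozansky \cite{RR} proposed varieties that play this role for $\gl(M|N)$, and computed their $R$-matrices for $M+N=2$. Cao, Okounkov, Zhou and Zhou have since constructed stable envelopes and $R$-matrices for all symmetric quivers with potential \cite{COZZ1,COZZ2}. All of these $R$-matrices depend on their two spectral parameters only through the difference.

Our goal is to geometrize a classical Lie superalgebra that lies outside this framework. Let $\V=\C^{n|n}$ have even basis vectors $e_1,\dots,e_n$ and odd basis vectors $f_1,\dots,f_n$. The periplectic Lie superalgebra $\pn$ is the stabilizer of the odd form
\[
\langle e_i\otimes f_k\rangle=\langle f_k\otimes e_i\rangle=\delta_{ik}.
\]
It has neither a Cartan matrix nor a non-degenerate invariant form. Nazarov discovered that it nevertheless has a Yangian \cite{N1,N2}. Let $P$ be the super permutation of $\V\otimes\V$, and put
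\[
\Omega=\sum_{i=1}^n(e_i\otimes f_i-f_i\otimes e_i),\qquad Q\xi=\langle\xi\rangle\,\Omega .
\]
The periplectic $R$-matrix is
\begin{equation}\label{eq:R}
R(z_1,z_2)=\frac{z_1-z_2}{z_1-z_2+\h}
\left(1+\frac{\h P}{z_1-z_2}-\frac{\h Q}{z_1+z_2-n\h}\right).
\end{equation}
The substitution $z_a=n\h/2-\h u_a$ turns the bracket into Nazarov's $1-P/(u_1-u_2)+Q/(u_1+u_2)$, up to the convention for the odd form. No gauge transformation removes the dependence on $z_1+z_2$ (Remark~\ref{rem:gauge}).

We prove that \eqref{eq:R} comes from stable envelopes on \emph{real} varieties. In Sections~\ref{sec:var} and~\ref{sec:coh} we attach to each weight space of $\V^{\otimes d}$ a manifold $X_{v,d}$ with a real function $w$. The manifold is the variety of a linear quiver whose last vertex carries a quaternionic vector space. The relative cohomology $H^*_\T(X_{v,d},\{w<0\})$ has the rank of the weight space.

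In Section~\ref{sec:stab} we define periplectic stable envelopes by four axioms and prove their uniqueness. In Sections~\ref{sec:wf}--\ref{sec:ex} we construct them and compute them by weight functions. The main result, Theorem~\ref{thm:main}, says that their geometric $R$-matrix is \eqref{eq:R} for all $n$ and $d$. In Section~\ref{sec:bethe} the same weight functions diagonalize the periplectic spin chain. We treat tensor powers of the defining representation only, and we do not treat the other strange series $\mathfrak q(n)$.

Our axioms are modelled on those of \cite{MO,RR}. Weight functions go back to Tarasov and Varchenko \cite{TV1}. Their relation to stable envelopes and Bethe vectors is developed in \cite{RTV,AO}. The construction of Section~\ref{sec:ex} is a real version of the Hall product of \cite{KS}, which was applied to stable envelopes in \cite{B,COZZ1}. Quivers whose vertices carry different division algebras are the species of \cite{DR}. For other geometric work on superalgebras see \cite{IMZ} in type A and \cite{Ne} in the orthosymplectic types. Fixed loci of \emph{holomorphic} involutions of quiver varieties lead to the reflection equation \cite{Nak}. Our spaces are fixed loci of \emph{antiholomorphic} involutions, and they lead to the Yang--Baxter equation itself.

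\section{Quiver varieties with a quaternionic vertex}\label{sec:var}

\subsection{The varieties}
Fix $n,d\ge1$ and a vector $v=(v_1,\dots,v_n)$ of non-negative integers. Put $V_0=\C^d$, $V_l=\C^{v_l}$ for $0<l<n$, and $V_n=\C^{2v_n}$. We make $V_n$ quaternionic by fixing an antilinear map $j\colon V_n\to V_n$ with $j^2=-1$. Let $M$ be the space of collections $x=(a,b)$ of complex linear maps
\[
a_l\colon V_{l-1}\to V_l,\qquad b_l\colon V_l\to V_{l-1}\qquad(1\le l\le n).
\]
The connected group $G=\prod_{0<l<n}\GL(V_l)\times\GL_\HH(V_n)$ acts on $M$. Here $\GL_\HH(V_n)$ is the centralizer of $j$ in $\GL(V_n)$. We impose moment map equations at the complex inner vertices only:
\[
\mu\colon M\to\g'=\bigoplus_{0<l<n}\End V_l,\qquad
\mu_l=a_lb_l-b_{l+1}a_{l+1},\qquad Z=\mu^{-1}(0).
\]
A \emph{subrepresentation} of $x$ is a collection of complex subspaces $U_l\subset V_l$, $0\le l\le n$, preserved by $a$, $b$ and $j$. We call $x$ \emph{stable} if no proper subrepresentation contains $V_0$. Stable loci are marked by a superscript $s$. Define
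\[
X=X_{v,d}=Z^s/G .
\]

\begin{proposition}
The map $\mu$ is a submersion on $M^s$, and $Z^s\to X$ is a principal $G$-bundle. The space $X$ is the manifold of real points of a smooth quasi-projective variety over $\RR$.
\end{proposition}

\begin{proof}
The cokernel of $d\mu$ at $x$ is dual to the space of collections $\theta_l\in\End V_l$ that commute with $a,b$ and have $\theta_0=0$, $\theta_n=0$. The kernel of such a $\theta$ is a subrepresentation containing $V_0$. So $\theta=0$ if $x$ is stable. The same argument, applied to $\ker(\gamma-1)$ for $\gamma\in G$, shows that $G$ acts freely on $M^s$.

The complexification of $M$ is the representation space of the doubled linear quiver with spaces
\begin{equation}\label{eq:unfold}
V_0,\ \dots,\ V_{n-1},\ V_n\cong\overline V_n,\ \overline V_{n-1},\ \dots,\ \overline V_0 ,
\end{equation}
where the isomorphism is given by $j$. The complexification of $G$ is the product of the general linear groups of the inner spaces. A point of $M$ is stable exactly when its complexification is generated by the two outer spaces. By \cite{K}, the representations so generated form a principal bundle over a quasi-projective variety, and the construction is defined over $\RR$. By the argument above, the complexified equations cut out a smooth subvariety. Finally, the Galois cohomology $H^1(\RR,G)$ is trivial by Hilbert's Theorem 90. Hence the real points of the quotient are the $G$-orbits of real points.
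\end{proof}

\subsection{The potential}
Put $\phi=a_nb_n\in\End V_n$ and define
\[
w=\Tr\,(j\phi j\phi).
\]
For antilinear maps $A,B$ we have $\Tr AB=\overline{\Tr BA}$, so $w$ is real. It is $G$-invariant and descends to $X$. It is also invariant under $\GL(V_0)$, and under multiplication of all the $b_l$ by one complex number of modulus $1$.

\begin{remark}
The potential is suggested by the Legendre transform of \cite{RR}. Suppose a marked and an unmarked edge meet at a vertex. Eliminating the Lie algebra variables at that vertex leaves, up to sign, the trace of the product of the two moment maps. Our $w$ is this expression for the middle vertex of \eqref{eq:unfold}. Thus $(X,w)$ is a real form of a marked quiver of type $\gl(n|n)$ framed at both ends. Complex conjugation exchanges its marked and unmarked halves.
\end{remark}

\subsection{The case $d=1$}
We call the basis vectors $e_i,f_i$ of $\V$ \emph{letters}. To each letter $\alpha$ we attach a representation $p_\alpha$ with $d=1$. It has the basis displayed below, and $a,b$ vanish on basis vectors except as shown:
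\begin{align*}
p_{e_i}&:\quad y_0\overset{a}\mapsto y_1\overset{a}\mapsto\cdots\overset{a}\mapsto y_{i-1},\\
p_{f_i}&:\quad y_0\overset{a}\mapsto\cdots\overset{a}\mapsto y_n\overset{j}\mapsto y'_n\overset{b}\mapsto y'_{n-1}\overset{b}\mapsto\cdots\overset{b}\mapsto y'_i .
\end{align*}
These representations are stable and satisfy $\mu=0$ and $\phi=0$. Let $v(\alpha)$ be the dimension vector of $p_\alpha$. Its last entry is the parity of $\alpha$.

\begin{lemma}\label{lem:pos}
If $d=1$ and $v_n\le1$, then $w\ge0$ on all of $Z$.
\end{lemma}

\begin{proof}
The equations $\mu=0$ give $\Tr\phi^r=\lambda^r$ for $r\ge1$, where $\lambda=b_1a_1\in\C$. For $v_n=1$ this forces $\det\phi=0$. So $\phi=y\eta$ for a vector $y$ and a covector $\eta$, and $w=|\eta(jy)|^2$. For $v_n=0$ we have $w=0$.
\end{proof}

\begin{proposition}\label{prop:one}
Suppose $X_{v,1}$ is non-empty. Then one of the following holds.
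\begin{enumerate}
\item $v=v(e_i)$ for some $i$, and $X_{v,1}=\{p_{e_i}\}$.
\item $v=v(f_i)$ for some $i$, and $X_{v,1}\cong\C^2$ with origin $p_{f_i}$.
\item $v_n\ge2$, and there is a continuous map $X_{v,1}\times\RR\to X_{v,1}$, $(x,r)\mapsto x_r$, with $x_0=x$ and $w(x_r)=w(x)+2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in Z^s$. Put $y_0=1\in V_0$, $y_l=a_l\cdots a_1y_0$, $y=y_n$ and $\lambda=b_1a_1$. The equations $\mu=0$ give
\[
b_ly_l=\lambda y_{l-1},\qquad \phi y=\lambda y,\qquad
a_lb_l\cdots b_n=b_{l+1}\cdots b_n\phi .
\]
Suppose $U\subset V_n$ contains $y$ and is preserved by $j$ and $\phi$. Then the spaces $\C y_l+b_{l+1}\cdots b_nU$ form a subrepresentation containing $V_0$. By stability,
\begin{equation}\label{eq:gen}
U=V_n,\qquad V_l=\C y_l+b_{l+1}\cdots b_nV_n .
\end{equation}

If $v_n=0$, then $V_l=\C y_l$ for all $l$. At the first index $i$ with $y_i=0$ we get $\lambda y_{i-1}=0$. Hence $\lambda=0$, $b=0$ and $x\cong p_{e_i}$.

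For $\eta\in V_n^*$ let $x^\eta$ be obtained from $x$ by replacing each $b_l$ with $b_l+y_{l-1}\,\eta\, a_n\cdots a_{l+1}$. This operation is compatible with the action of $G$. It changes neither $\mu$ nor the set of subrepresentations containing $V_0$, so $x^\eta\in Z^s$. It replaces $\phi$ with $\phi+y\eta$, whence
\begin{equation}\label{eq:shift}
w(x^\eta)=w(x)+2\operatorname{Re}\eta(j\phi jy)+|\eta(jy)|^2 .
\end{equation}

Let $v_n\ge2$. By \eqref{eq:gen}, the span of $y$ and $jy$ is not preserved by $\phi$. So $y\neq0$, and this span contains neither $\phi jy$ nor $j\phi jy$. The conditions $\eta(jy)=0$, $\eta(j\phi jy)=1$ therefore define an affine subbundle of the tautological bundle $V_n^*$ on $X_{v,1}$. Choose a continuous section $\eta$ of it and put $x_r=x^{r\eta}$. Then (3) follows from \eqref{eq:shift}.

Let $v_n=1$. By \eqref{eq:gen} we have $y\ne0$, so $y,jy$ is a basis of $V_n$. Since $\phi y=\lambda y$ and $\Tr\phi=\lambda$, we have $\phi=y\eta$ for a unique $\eta$. At the point $x^{-\eta}$ we have $\phi=0$, and hence $\lambda=0$. At that point put $y_l'=b_{l+1}\cdots b_njy$. Then $b_ly_l=0$ and $a_ly'_{l-1}=0$ for all $l$. As $a_ly_{l-1}\ne0$, each $y'_l$ is either zero or independent of $y_l$. In particular $y'_0=0$. By \eqref{eq:gen}, $x^{-\eta}\cong p_{f_i}$, where $i$ is the least index with $y'_i\ne0$. Thus $x\mapsto(\eta(y),\eta(jy))$ is a homeomorphism $X_{v,1}\to\C^2$, with inverse $\eta\mapsto p_{f_i}^{\,\eta}$.
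\end{proof}

\section{The spaces $X_{v,d}$ and their equivariant cohomology}\label{sec:coh}

\subsection{Attracting sets}\label{sec:attr}
Fix $\sigma\in S_d$. Let $r\in\RR_{>0}$ multiply the $\sigma(m)$-th basis vector of $V_0$ by $r^{-m}$. This defines a flow on $X$ that preserves $w$. Let $V_0^m$ be spanned by the basis vectors numbered $\sigma(1),\dots,\sigma(m)$. Let $U^m(x)$ be the subrepresentation of $x$ generated by $V_0^m$.

A point $x\in X$ has a limit as $r\to0$ if and only if $U^m(x)_0=V_0^m$ for all $m$. Indeed, the maps $V_0\to V_0$ obtained by composing $a,b,j$ are $G$-invariant, and they stay bounded only if they preserve the flag $V_0^\bullet$. Conversely, if the condition holds, split the flag $U^\bullet(x)$ and rescale its pieces by an element of $G$. This shows that the limit is the associated graded representation, which is stable.

It follows that the fixed locus of the flow is the disjoint union of the spaces of direct sums
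\[
Y_\bv=X_{v^1,1}\times\dots\times X_{v^d,1},\qquad
\bv=(v^1,\dots,v^d),\quad v^1+\dots+v^d=v .
\]
On $Y_\bv$ the potential is the sum of the potentials of the factors. The attracting set of $Y_\bv$ is
\[
\Attr_\sigma(\bv)=\{x:\ U^m(x)_0=V_0^m,\ \dim U^m(x)=v^{\sigma(1)}+\dots+v^{\sigma(m)}\ \text{for all }m\}.
\]
We apply the Bia\l ynicki-Birula theorem \cite{BB}, which holds over any field \cite{H}. It says that $\Attr_\sigma(\bv)$ is a submanifold, and that the limit map to $Y_\bv$ is a fibre bundle with affine spaces as fibres. It also says that the normal bundle of $\Attr_\sigma(\bv)$ along $Y_\bv$ is the repelling part of $TX$. The function $w$ is constant on the fibres.

Write $\bv'\le_\sigma\bv$ if every partial sum $v'^{\sigma(1)}+\dots+v'^{\sigma(m)}$ is componentwise at most the corresponding sum for $\bv$. Since $\dim U^m(x)$ is lower semicontinuous, the set
\[
\Attr_\sigma^{\le}(\bv)=\bigcup_{\bv'\le_\sigma\bv}\Attr_\sigma(\bv')
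\]
is closed.

Let $\mathcal I_v$ be the set of words $I=(I_1,\dots,I_d)$ in our letters with $\sum_m v(I_m)=v$. We identify a word $I$ with $\bv=(v(I_1),\dots,v(I_d))$, and also with $I_1\otimes\dots\otimes I_d\in\V^{\otimes d}$. Put $p_I=\bigoplus_m p_{I_m}\in Y_I$.

Give $e_i$ and $f_i$ their usual $\pn$-weights $\varepsilon_i$ and $-\varepsilon_i$. Then $\mathcal I_v$ is the standard basis of the subspace $(\V^{\otimes d})_v$ of weight $\sum_i(\dim_\C V_{i-1}-\dim_\C V_i)\varepsilon_i$.

\subsection{Relative cohomology}
The compact torus $\T=U(1)^d\times U(1)$ acts on $X$ and preserves $w$ and the attracting sets. The first factor acts on $V_0$ with weights $z_1,\dots,z_d$. The second scales all the $b_l$ with weight $-\h$. We use complex coefficients, so $H_\T^*(\mathrm{pt})=\C[z,\h]$. Let $\KK$ be its field of fractions. For $Y\subset X$ write $Y^-=Y\cap\{w<0\}$, and define
\[
\mathsf H(X)=H^*_\T(X,X^-).
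\]
Since $w(p_I)=0$, a class $\kappa\in\mathsf H(X)$ has a restriction $\kappa|_I\in\C[z,\h]$ to the $\T$-fixed point $p_I$.

\begin{lemma}\label{lem:acyclic}
Let $Y_\bv$ be non-empty. If $\bv\in\mathcal I_v$, then $Y_\bv$ is contractible and $Y_\bv^-$ is empty. Otherwise the inclusion $Y_\bv^-\subset Y_\bv$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:pos} and Proposition~\ref{prop:one}. In the second case some factor falls under Proposition~\ref{prop:one}(3). Move that factor with parameter $r=-t(w^2+1)$, $0\le t\le1$, where $w$ is the total potential of the starting point. This homotopy starts at the identity, preserves $Y_\bv^-$, and ends in $Y_\bv^-$.
\end{proof}

\begin{proposition}\label{prop:loc}
The restrictions to the points $p_I$ give an isomorphism $\mathsf H(X)\otimes\KK\to\bigoplus_{I\in\mathcal I_v}\KK$.
\end{proposition}

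\begin{proof}
At a $\T$-fixed point the spaces $V_l$ are $\T$-modules. The maps $a$ preserve weights, the maps $b$ raise them by $\h$, and $j$ changes their sign. So the subrepresentation generated by the $m$-th basis vector of $V_0$ has weights in $\pm z_m+\mathbb Z\h$, and these subrepresentations form a direct sum. Hence $X^\T\subset\bigsqcup_\bv Y_\bv$.

Apply the localization theorem \cite{Hs} to the manifolds $X$ and $X^-$, which have finitely many orbit types. It shows that $\mathsf H(X)\to\bigoplus_\bv H_\T^*(Y_\bv,Y_\bv^-)$ becomes an isomorphism over $\KK$. Now use Lemma~\ref{lem:acyclic}.
\end{proof}

\subsection{Weights at the fixed points}\label{sec:weights}
At each vertex $0<l<n$ we introduce $v_l$ \emph{variables}, the Chern roots of $V_l$. At vertex $n$ we introduce $v_n$ variables $s$, so that the Chern roots of $V_n$ are the $\pm s$. The variables at vertex $0$ are $z_1,\dots,z_d$. Put
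\[
g_l(\zeta)=\prod_{\text{Chern roots $y$ of }V_l}(y-\zeta),\qquad\text{so that}\quad g_n(\zeta)=\prod_s(\zeta^2-s^2).
\]
At $p_J$ the variables are divided into $d$ \emph{strings}, one for each summand. The $m$-th string is ordered as follows and takes the following values.
\begin{itemize}
\item For $J_m=e_i$: the value $z_m$ at the vertices $0,1,\dots,i-1$.
\item For $J_m=f_i$: the value $z_m$ at the vertices $0,1,\dots,n$, and then the value $-z_m+(n-l)\h$ at the vertices $l=n-1,\dots,i$.
\end{itemize}
We denote this substitution by $|_J$ as well.

For two variables $x,y$ define $K(x,y)$ by the following table, where $0<l<n$. In all other cases put $K(x,y)=1$.
\begin{equation}\label{eq:K}
\renewcommand\arraystretch{1.4}
\begin{array}{c|c|c}
\text{vertex of }x&\text{vertex of }y&K(x,y)\\ \hline
l-1&l&y-x\\
l&l-1&x-y+\h\\
l&l&(y-x)^{-1}(x-y+\h)^{-1}\\ \hline
n-1&n&x^2-y^2\\
n&n-1&(y-\h)^2-x^2\\
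n&n&(y^2-x^2)^{-1}
\end{array}
\end{equation}
For two sets of variables put $K(A,B)=\prod_{x\in A,\,y\in B}K(x,y)$.

As a virtual real $\T$-module, the tangent space of $X$ at $p_I$ is $M-\operatorname{Lie}G-\g'$, where $\g'$ is twisted by the weight $-\h$. Its repelling part consists of the components that map summand $\sigma(m)$ to summand $\sigma(m')$ with $m<m'$. Up to sign, \eqref{eq:K} lists the Euler classes of these components. For the last line, note that the quaternionic maps from $\C y\oplus\C jy$ to a quaternionic space $U$ form the $\T$-module $\Hom(\C y,U)$.

Let $B_m$ be the $m$-th string of $I$. Then the Euler class of the normal space of $\Attr_\sigma(I)$ at $p_I$, for one of its two orientations, is
\[
\mathbf e_{\sigma,I}=\operatorname{sgn}(\sigma,I)\prod_{m<m'}K(B_{\sigma(m)},B_{\sigma(m')})\big|_I .
\]
Here $\operatorname{sgn}(\sigma,I)$ is the Koszul sign of the rearrangement $I\mapsto(I_{\sigma(1)},\dots,I_{\sigma(d)})$.

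All normal weights have the form $\pm z_a\pm z_b+k\h$ with $a\ne b$ and $k\in\mathbb Z$. Hence $\mathbf e_{\sigma,I}$ is a polynomial that is not divisible by $\h$. The sums $z_a+z_b$ appear because $j$ commutes with the real flow but reverses the weights of $\T$.

The attracting and repelling parts have the same dimension, and $\dim_\RR Y_I=4v_n$. Therefore
\[
D=\deg\mathbf e_{\sigma,I}=\tfrac14\dim_\RR X-v_n
\]
depends neither on $\sigma$ nor on $I\in\mathcal I_v$.

\section{Periplectic stable envelopes}\label{sec:stab}

\subsection{Definition}
For a closed $\T$-invariant set $\Sigma\subset X$ put
\[
\mathsf H_\Sigma(X)=H^*_\T\bigl(X,\,X^-\cup(X\setminus\Sigma)\bigr).
\]
A class in $\mathsf H(X)$ is \emph{supported on $\Sigma$} if it comes from $\mathsf H_\Sigma(X)$. A $\C[z,\h]$-linear map
\[
\Stab_\sigma\colon(\V^{\otimes d})_v\otimes\C[z,\h]\to\mathsf H(X_{v,d})
\]
is a \emph{periplectic stable envelope} if the classes $\kappa_{\sigma,I}=\Stab_\sigma(I)$ have the following properties.
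\begin{description}
\item[A0] $\kappa_{\sigma,I}$ has cohomological degree $2D$;
\item[A1] $\kappa_{\sigma,I}|_I=\mathbf e_{\sigma,I}$;
\item[A2] $\h$ divides $\kappa_{\sigma,I}|_J$ whenever $J\ne I$;
\item[A3] $\kappa_{\sigma,I}$ is supported on $\Attr^\le_\sigma(I)$.
\end{description}

\begin{proposition}\label{prop:uniq}
At most one class satisfies {\bf A0}--{\bf A3}.
\end{proposition}

\begin{proof}
Let $\kappa$ be the difference of two such classes. It has degree $2D$, and $\h$ divides all its restrictions. It lifts to $\mathsf H_\Sigma(X)$, where $\Sigma$ is the union of the non-empty attracting sets indexed by some order ideal.

Let $\bv$ be maximal in this ideal. Put $A=\Attr_\sigma(\bv)$ and $\Sigma'=\Sigma\setminus A$. Then $\Sigma'$ is closed, and $A$ is a closed submanifold of $X\setminus\Sigma'$, say of codimension $c$. The Thom isomorphism gives an exact sequence
\[
\mathsf H^{2D}_{\Sigma'}(X)\to\mathsf H^{2D}_\Sigma(X)\to H_\T^{2D-c}(A,A^-),
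\]
where the last group has coefficients in the orientation system of the normal bundle. The pair $(A,A^-)$ is the preimage of $(Y_\bv,Y_\bv^-)$ under a bundle with contractible fibres.

If $\bv\notin\mathcal I_v$, the last group vanishes by Lemma~\ref{lem:acyclic}. If $\bv=J\in\mathcal I_v$, then $c=2D$ and the last group is $\C$. The image $\gamma\in\C$ of our lift satisfies $\kappa|_J=\pm\gamma\,\mathbf e_{\sigma,J}$. Since $\h$ divides $\kappa|_J$ but not $\mathbf e_{\sigma,J}$, we get $\gamma=0$. In both cases $\kappa$ is supported on $\Sigma'$. By induction $\kappa=0$.
\end{proof}

Existence is proved in Section~\ref{sec:ex}.

\subsection{Example: $\HH\mathbb P^1$}
For $n=1$, the space $X_{v,d}$ is the total space of the bundle $\Hom(V_1,\C^d)$ over the Grassmannian of $v_1$-dimensional quaternionic quotients of $\HH^d$. Let $d=2$ and $v_1=1$, so that the base is $\HH\mathbb P^1=S^4$. Write $e=e_1$ and $f=f_1$. The variable $s$ equals $z_1$ at $p_{(f,e)}$ and $z_2$ at $p_{(e,f)}$. Listing restrictions in this order, we have
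\begin{align*}
\kappa_{\id,(e,f)}&=\bigl(0,\ z_1^2-z_2^2\bigr),\\
\kappa_{\id,(f,e)}&=\bigl((z_2-\h)^2-z_1^2,\ \h(\h-2z_2)\bigr).
\end{align*}
These are the values of $z_1^2-s^2$ and $(z_2-\h)^2-s^2$.

\section{Periplectic weight functions}\label{sec:wf}

Consider rational functions of finitely many variables placed at the vertices $0,\dots,n$, symmetric in the variables at each vertex $l>0$. Suppose $F$ and $F'$ have disjoint, possibly empty, sets of variables at vertex $0$. Their shuffle product is
\[
F*F'=\sum_{A\sqcup B}F(A)\,F'(B)\,K(A,B).
\]
The sum runs over all ways of dividing the variables at the vertices $l>0$ into the blocks $A$ and $B$ of the sizes required by $F$ and $F'$. The variables at vertex $0$ stay with their functions. This product is associative.

For a letter $\alpha$, let $1_\alpha(z)$ be the constant function $1$ with the single variable $z$ at vertex $0$ and with $v(\alpha)_l$ variables at vertex $l$. Define the \emph{periplectic weight function}
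\[
W_{\sigma,I}=\operatorname{sgn}(\sigma,I)\;
1_{I_{\sigma(1)}}(z_{\sigma(1)})*\dots*1_{I_{\sigma(d)}}(z_{\sigma(d)}).
\]
Up to the sign, it is the sum of $\prod_{m<m'}K(A_m,A_{m'})$ over all divisions of the variables into blocks $A_1,\dots,A_d$, where $A_m$ contains $z_{\sigma(m)}$ and has size $v(I_{\sigma(m)})$. We extend $I\mapsto W_{\sigma,I}$ to a $\KK$-linear map $W_\sigma$ on $\V^{\otimes d}\otimes\KK$.

\begin{example}
Let $n=1$, and let $I$ have the letter $f$ in positions $i_1<\dots<i_k$. Then
\[
W_{\id,I}=\Sym_{s_1,\dots,s_k}
\frac{\prod_{a}\left(\prod_{b<i_a}(z_b^2-s_a^2)\prod_{b>i_a}\bigl((z_b-\h)^2-s_a^2\bigr)\right)}
{\prod_{a<b}(s_b^2-s_a^2)},
\]
where $\Sym$ denotes the sum over all permutations. Up to conventions, this is the $r=10$ super weight function of \cite{RR} with each difference replaced by a difference of squares.
\end{example}

\section{Properties of periplectic weight functions}

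\subsection{Interpolation properties}
At $p_J$, two variables at the same vertex $l<n$ take distinct values even when $\h=0$. The same is true of the squares of two variables at vertex $n$. So every term of $W_{\sigma,I}|_J$ is defined, and is regular at $\h=0$ for generic $z$.

\begin{proposition}\label{prop:interp}
Let $I,J\in\mathcal I_v$.
\begin{enumerate}
\item $W_{\sigma,I}|_J=0$ unless $J\le_\sigma I$.
\item $W_{\sigma,I}|_I=\mathbf e_{\sigma,I}$.
\item If $J\ne I$, then $W_{\sigma,I}|_J$ vanishes at $\h=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ immediately follows $x$ in a string of $J$, then $K(x,y)|_J=0$ by \eqref{eq:K}. So in a non-zero term, $y$ cannot lie in a later block than $x$. Hence the string starting with $z_{\sigma(m)}$ lies in $A_1\cup\dots\cup A_m$. Counting variables gives (1). For $J=I$ it forces each block to be the corresponding string, which gives (2).

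At $\h=0$ we also have $K(y,x)|_J=0$ for such $x,y$. In a term that survives at $\h=0$, each string therefore lies in a single block. Then the blocks are the strings, and $J=I$.
\end{proof}

\subsection{$R$-matrix properties}
Let $s_a\in S_d$ be the transposition of $a$ and $a+1$. We write $R_{ab}$ for $R(z_a,z_b)$ acting in the factors $a$ and $b$ of $\V^{\otimes d}$, with the usual sign rule.

\begin{theorem}\label{thm:W}
For all $n$, $d$, $\sigma$ and $a$ we have $W_{\sigma s_a}=W_\sigma\circ R_{\sigma(a),\sigma(a+1)}$.
\end{theorem}

The shuffle product is associative and $\KK$-bilinear. So it suffices to prove the theorem for two adjacent factors, that is, for $d=2$ and $\sigma=\id$. For the rest of this section write $W=W_{\id}$ and $\delta=z_1-z_2+\h$, and define
\[
(\tau F)(z_1,z_2)=\frac{\delta\,F(z_2,z_1)-\h F(z_1,z_2)}{z_1-z_2}.
\]
The operator $\tau$ is linear over functions symmetric in $z_1,z_2$. It satisfies $\tau1=1$ and $\tau\delta=-\delta$, so $\tau^2=1$. We will prove
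\begin{align}
W(\Omega)&=(z_1+z_2-n\h)\,\delta,\label{eq:Omega}\\
\tau W(\xi)&=W(P\xi)-\h\langle\xi\rangle\,\delta\qquad(\xi\in\V\otimes\V).\label{eq:star}
\end{align}
In these formulas $\delta$ is regarded as a function with dimension vector $v(e_i)+v(f_i)=(2,\dots,2,1)$. They imply the theorem, because $W_{s_1}(\xi)$ is $W(P\xi)$ with $z_1,z_2$ exchanged, and so
\begin{align*}
\delta\,W_{s_1}(\xi)&=\h W(P\xi)+(z_1-z_2)\,\tau W(P\xi)\\
&=\h W(P\xi)+(z_1-z_2)\left(W(\xi)-\frac{\h\,W(Q\xi)}{z_1+z_2-n\h}\right)=\delta\,W(R\xi).
\end{align*}

We need two lemmas. For $0<l<n$ let $1_l$ be the constant function $1$ of a single variable at vertex $l$, with no variable at vertex $0$. Put
\[
E_lF=\h^{-1}(1_l*F-F*1_l).
\]
This is a derivation of the shuffle product. It commutes with $\tau$, since the new factors $K$ are symmetric in $z_1,z_2$. Let $E_l$ also act on $\V$ by $e_l\mapsto e_{l+1}$ and $f_{l+1}\mapsto-f_l$, killing the other letters. This is the action of a Chevalley generator of $\gl(n)\subset\pn$.

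\begin{lemma}\label{lem:E}
We have $E_lW(\xi)=W(E_l\xi)$ and $E_l\delta=0$.
\end{lemma}

\begin{proof}
Let $F=1$ have $k_i$ Chern roots at vertex $i$, and put $\nu=k_{l-1}-2k_l+k_{l+1}$. The function $E_lF$ has $k_l+1$ variables at vertex $l$. Consider
\[
\Theta(\zeta)=\frac{\prod_{y\text{ at }l+1}(y-\zeta)\ \prod_{y\text{ at }l-1}(\zeta-y+\h)}
{\prod_{y\text{ at }l}(y-\zeta)(\zeta-y+\h)},
\]
where the products run over Chern roots. Let $x$ be a variable at vertex $l$. The residues of $\Theta$ at $\zeta=x$ and $\zeta=x-\h$ are
\[
-\h^{-1}\prod_{y\ne x}K(x,y)\qquad\text{and}\qquad \h^{-1}\prod_{y\ne x}K(y,x).
\]
So $E_lF$ is minus the sum of the finite residues of $\Theta$. The degree of $\Theta$ is $\nu-2$. Hence $E_lF=0$ if $\nu\le0$, and $E_lF=(-1)^{k_{l+1}-k_l}$ if $\nu=1$.

The triple $(k_{l-1},k_l,k_{l+1})$ is $(1,0,0)$ for $e_l$ and $(1,1,2)$ for $f_{l+1}$. All other letters have $\nu\le0$. Thus $E_l$ acts on the functions $1_\alpha(z)$ as it does on the letters, and the first claim follows from the Leibniz rule. For $\delta$ the triple is $(2,2,2)$, which gives the second claim.
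\end{proof}

The next lemma lowers $n$. Suppose $n\ge2$ and $\alpha,\beta\notin\{e_1,f_1\}$. Then each block has exactly one variable at vertex $1$. Let $\alpha',\beta'$ be obtained by lowering the indices by one, and let $W'$ be the weight function for $n-1$. By \eqref{eq:K}, $W(\alpha\otimes\beta)=\Phi W'(\alpha'\otimes\beta')$, where
\[
(\Phi F)(z_1,z_2)=\Sym_{y_1,y_2}\frac{(y_2-z_1)(y_1-z_2+\h)}{(y_2-y_1)(y_1-y_2+\h)}\,F(y_1,y_2).
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi\delta=\delta$ and $\Phi\tau=\tau\Phi$.
\end{lemma}

\begin{proof}
The first claim is the identity
\[
\Sym_{y_1,y_2}\frac{(y_2-z_1)(y_1-z_2+\h)}{y_2-y_1}=z_1-z_2+\h .
\]
Every $F$ is a combination of $1$ and $\delta$ with symmetric coefficients, and $\Phi$ is linear over such coefficients. So it remains to show that $\Phi1$ is symmetric in $z_1,z_2$. It has degree at most one in each of them. The coefficients of the monomials $z_1$ and $z_2$ differ by $\pm\Sym(y_2-y_1)^{-1}=0$.
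\end{proof}

\begin{proof}[Proof of \eqref{eq:Omega}]
For every letter $\beta$ we have
\begin{equation}\label{eq:vac}
W(e_1\otimes\beta)=g_1(z_1),\qquad W(\beta\otimes e_1)=g_1(z_2-\h).
\end{equation}
For $\beta=f_1$ there are two Chern roots $y_1,y_2$ at vertex $1$, and
\[
W(e_1\otimes f_1-f_1\otimes e_1)=(z_1+z_2-\h-y_1-y_2)\,\delta .
\]
If $n=1$, then $y_1+y_2=0$ and we are done. If $n>1$, the other terms of $\Omega$ contribute $\Phi W'(\Omega)$. By induction and Lemma~\ref{lem:Phi} this equals $(y_1+y_2-(n-1)\h)\,\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:star}]
The vectors $\xi$ satisfying \eqref{eq:star} form a subspace $\mathcal S\subset\V\otimes\V$. It is preserved by all $E_l$, by Lemma~\ref{lem:E} and the identity $\langle E_l\xi\rangle=0$.

\emph{Step 1: tensors with an even factor.} Let $g$ be a polynomial of degree at most two, and let $c$ be its coefficient of $\zeta^2$. Checking on $1,\zeta,\zeta^2$ gives
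\[
\tau\,g(z_1)=g(z_2-\h)-c\h\delta .
\]
Applying $\tau$ gives $\tau\,g(z_2-\h)=g(z_1)-c\h\delta$. In \eqref{eq:vac} we have $c=\langle e_1\otimes\beta\rangle$. Hence $\mathcal S$ contains $e_1\otimes\V$ and $\V\otimes e_1$. Applying $E_1,E_2,\dots$ in turn, we find that it contains $e_i\otimes\V$ and $\V\otimes e_i$ for all $i$.

\emph{Step 2: reduction to $n\le2$.} As a $\gl(n)$-module, the span of the $f_i\otimes f_k$ is the sum of a symmetric square and an exterior square. So it is generated under the $E_l$ by $f_n\otimes f_n$ and, if $n\ge2$, by $f_n\otimes f_{n-1}$. By Lemma~\ref{lem:Phi} it suffices to treat the first vector for $n=1$ and the second for $n=2$.

In both cases let $S,S'$ be the squares of the two variables at vertex $n$. For $n=1$,
\[
W(f_1\otimes f_1)=\Sym_{S,S'}\frac{(z_1^2-S')((z_2-\h)^2-S)}{S'-S}=(z_1+z_2-\h)\,\delta .
\]
The operator $\tau$ changes the sign of this function, as required.

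\emph{Step 3: the vector $f_2\otimes f_1$ for $n=2$.} There are three variables at vertex $1$. If $x$ is one of them, let $y,y'$ be the other two, and put
\[
A_x=K(\{z_1,x\},\{z_2,y,y'\}),\qquad B_x=K(\{z_1,y,y'\},\{z_2,x\}).
\]
We first use Step 1 with $n=3$. There $W(e_2\otimes f_1)=\sum_xA_x\,g_2(x)$ and $W(f_1\otimes e_2)=\sum_xB_x\,g_2(x-\h)$, and $g_2$ is a generic monic quadratic. Since $e_2\otimes f_1\in\mathcal S$, linearity gives
\begin{equation}\label{eq:quad}
\tau\sum_xA_x\,g(x)=\sum_xB_x\,g(x-\h)
\end{equation}
for every polynomial $g$ of degree at most two whose coefficients do not involve $z_1,z_2$.

Now let $n=2$. Summation over the variables at vertex $2$ produces the function
\begin{align*}
C(X;Y,Y')&=\Sym_{S,S'}\frac{(X-S')(Y-S)(Y'-S)}{S'-S}\\
&=(X-S)(X-S')-(Y-X)(Y'-X).
\end{align*}
Namely,
\begin{align*}
W(f_2\otimes f_1)&=\sum_xA_x\,C\bigl(x^2;(y-\h)^2,(y'-\h)^2\bigr),\\
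-W(f_1\otimes f_2)&=\sum_xB_x\,C\bigl((x-\h)^2;y^2,y'^2\bigr).
\end{align*}
We must show that $\tau$ takes the first sum to the second. By \eqref{eq:quad}, it is enough to find one polynomial $g$ of degree at most two such that, for each of the three choices of $x$, the two displayed values of $C$ are $g(x)$ and $g(x-\h)$.

Write $g_1(\zeta)=-\zeta^3+c_1\zeta^2-c_2\zeta+c_3$ and put
\[
r(\zeta)=\zeta^2-\h\zeta+c_2-\h c_1+\h^2,\qquad
h(\zeta)=\frac{g_1(\zeta)r(\zeta+\h)-g_1(\zeta+\h)r(\zeta)}{\h}.
\]
Then $r(x)=(y+x-\h)(y'+x-\h)$. Since $g_1(x)=0$, we obtain
\begin{align*}
h(x)&=\bigl((y-\h)^2-x^2\bigr)\bigl((y'-\h)^2-x^2\bigr),\\
h(x-\h)&=\bigl(y^2-(x-\h)^2\bigr)\bigl(y'^2-(x-\h)^2\bigr).
\end{align*}
Moreover,
\[
h(\zeta)=(\zeta^2+r(0))\,\frac{g_1(\zeta)-g_1(\zeta+\h)}{\h}+\zeta\,\bigl(g_1(\zeta)+g_1(\zeta+\h)\bigr).
\]
The two summands begin with $3\zeta^4+(3\h-2c_1)\zeta^3$ and $-2\zeta^4+(2c_1-3\h)\zeta^3$. So $h$ is a monic quartic with no cubic term. Hence $g(\zeta)=(\zeta^2-S)(\zeta^2-S')-h(\zeta)$ has degree at most two, and it takes the six required values. This proves \eqref{eq:star} and Theorem~\ref{thm:W}.
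\end{proof}

\section{Existence of periplectic stable envelopes}\label{sec:ex}

\begin{theorem}\label{thm:ex}
For all $\sigma$ and $I\in\mathcal I_v$ there is a unique class $\kappa_{\sigma,I}\in\mathsf H(X_{v,d})$ satisfying {\bf A0}--{\bf A3}. Its restrictions are $\kappa_{\sigma,I}|_J=W_{\sigma,I}|_J$.
\end{theorem}

\begin{proof}
Uniqueness is Proposition~\ref{prop:uniq}.

\emph{Construction.} Let $\mathcal F$ be the manifold of flags $0=U^0\subset U^1\subset\dots\subset U^d$ of graded subspaces of $\bigoplus_lV_l$ such that $U_0^m=V_0^m$, each $U^m_n$ is preserved by $j$, and $U^m/U^{m-1}$ has dimension vector $v(I_{\sigma(m)})$. It is a product of complex flag manifolds and one quaternionic flag manifold. In particular it is compact and orientable.

For $U\in\mathcal F$, let $M_U\subset M$ and $\g'_U\subset\g'$ be the complex subspaces of elements that preserve $U$. Let $\widetilde M=\{(x,U):x\in M_U\}$. The projection $\pi\colon\widetilde M\to M$ is a proper map of oriented manifolds. The map $\mu$ defines a section of the bundle over $\widetilde M$ with fibres $\g'_U$. Let $\widetilde Z$ be its zero set. Then $N=\pi(\widetilde Z)$ is a closed $G\times\T$-invariant subset of $Z$.

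We work equivariantly for $G_c\times\T$, where $G_c\subset G$ is a maximal compact subgroup. Pull back the Thom class along the section $\mu$, and push it forward by $\pi$. This gives a class
\[
\omega\in H^*_{G_c\times\T}(M,M\setminus N).
\]
Restrict $\omega$ to $M^s$. The submanifold $Z^s\subset M^s$ has normal bundle $\g'$ and contains $N^s$, and $G/G_c$ is contractible. So the Thom isomorphism turns $\omega$ into a class
\[
\kappa\in H^*_{G_c\times\T}(Z^s,Z^s\setminus N^s)=H^*_\T(X,X\setminus(N^s/G)).
\]
Its degree is $\dim_\RR(M/M_U)-\dim_\RR(\g'/\g'_U)-\dim_\RR\mathcal F$. By Section~\ref{sec:weights} this is $2D$.

\emph{Support.} Let $x\in N$ preserve the flag $U$. The graded pieces of $x$ satisfy $\mu=0$ and have $d=1$ and $v_n\le1$. The number $w(x)$ is the sum of their potentials, so $w(x)\ge0$ by Lemma~\ref{lem:pos}. Hence $X^-$ is disjoint from $N^s/G$, and $\kappa$ defines a class in $\mathsf H(X)$ supported on $N^s/G$. If $x$ is stable, then $U^m(x)\subset U^m$ for all $m$. Thus $N^s/G\subset\Attr_\sigma^\le(I)$.

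\emph{Restrictions.} Forget the support of $\omega$ and integrate over $\mathcal F$ by localization \cite{AB}. The fixed points of a maximal torus of $G_c$ on $\mathcal F$ are the coordinate flags. They correspond to the divisions of the variables into blocks. Writing $e$ for the Euler class, we get
\[
\omega=\sum_U\frac{e(\g'_U)\,e(M/M_U)}{e(T_U\mathcal F)}
=e(\g')\sum_U\frac{e(M/M_U)}{e(\g'/\g'_U)\,e(T_U\mathcal F)}
=\pm\,e(\g')\,W_{\sigma,I}.
\]
The last equality is the computation of Section~\ref{sec:weights}. The sign is the same for all terms, because the Weyl group permutes them.

On $X$ we have $\omega=e(\g')\kappa$. The class $e(\g')$ is the product of $y-x-\h$ over all pairs of variables at a common vertex $0<l<n$. It is non-zero at every $p_J$. After changing the sign of $\kappa$ if necessary, we obtain $\kappa|_J=W_{\sigma,I}|_J$ for all $J$. In particular these substitutions are polynomials. Axioms {\bf A1} and {\bf A2} now follow from Proposition~\ref{prop:interp}.
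\end{proof}

\section{Geometric $R$-matrices and the Yangian of $\pn$}

Put $\mathsf H_d=\bigoplus_v\mathsf H(X_{v,d})\otimes\KK$.

\begin{theorem}\label{thm:main}
For all $n,d\ge1$, the periplectic stable envelopes are isomorphisms
\[
\Stab_\sigma\colon\V^{\otimes d}\otimes\KK\to\mathsf H_d\qquad(\sigma\in S_d).
\]
Their geometric $R$-matrices are given by the periplectic $R$-matrix \eqref{eq:R}:
\[
\Stab_\sigma^{-1}\circ\Stab_{\sigma s_a}=R_{\sigma(a),\sigma(a+1)} .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:loc}, restriction to the points $p_J$ identifies $\mathsf H_d$ with $\bigoplus_J\KK$. By Theorem~\ref{thm:ex}, the matrix of $\Stab_\sigma$ is then $(W_{\sigma,I}|_J)$. By Proposition~\ref{prop:interp} it is triangular with non-zero diagonal entries. The formula follows by restricting Theorem~\ref{thm:W} to the points $p_J$.
\end{proof}

The relations $s_1^2=1$ and $s_1s_2s_1=s_2s_1s_2$ now give a geometric proof of the identities
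\[
R_{12}R_{21}=1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\]
The extended Yangian of $\pn$ is the algebra defined by the RTT relation for $R$ \cite{N2}. Add a tensor factor numbered $0$ with $z_0=u$, and put $L(u)=R_{01}\cdots R_{0d}$.

\begin{corollary}
Through $\Stab_{\id}$, the matrix entries of $L(u)$ in the factor $0$ define an action of the extended Yangian of $\pn$ on $\mathsf H_d$. The $(e_1,e_1)$ entry of $L(u)^{-1}$ acts as multiplication by the characteristic class $g_1(u)/g_1(u-\h)$ of the tautological bundle $V_1$.
\end{corollary}

\begin{proof}
The RTT relation follows from the Yang--Baxter equation. Consider the orderings $\sigma'=(1,\dots,d,0)$ and $\sigma''=(0,1,\dots,d)$. By Theorem~\ref{thm:W}, $W_{\sigma''}=W_{\sigma'}L(u)^{-1}$. Apply this to $e_1\otimes\xi$ and restrict to $p_{(e_1,J)}$. By Proposition~\ref{prop:interp}(1), the functions $W_{\sigma',(\alpha,I)}$ with $\alpha\ne e_1$ vanish there. It remains to note that $W_{\sigma''}(e_1\otimes\xi)=g_1(u)W_{\id}(\xi)$ and $W_{\sigma'}(e_1\otimes\xi)=g_1(u-\h)W_{\id}(\xi)$.
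\end{proof}

\begin{remark}\label{rem:gauge}
Regard $R$ as a matrix up to a scalar. Along the line $z_1+z_2=n\h$ it degenerates to the rank one operator $Q$. A generically invertible rational function of $z_1-z_2$ degenerates only along lines $z_1-z_2=\mathrm{const}$. Conjugation by a rational gauge transformation $\gamma(z_1)\otimes\gamma(z_2)$ can add only lines $z_a=\mathrm{const}$. So \eqref{eq:R} is not gauge equivalent to any $R$-matrix of difference form, such as those of \cite{MO,RR,COZZ2}.
\end{remark}

\section{Bethe ansatz for periplectic spin chains}\label{sec:bethe}

Now let $\h\ne0$ and $z_1,\dots,z_d$ be complex numbers. Assume that $2z_a\notin\mathbb Z\h$ for all $a$, and that $z_a\pm z_b\notin\mathbb Z\h$ for $a\ne b$. For $q\in(\C^\times)^n$ let $\Gamma$ be the operator on $\V$ that multiplies a letter $\alpha$ by $q^{v(\alpha)}=\prod_lq_l^{v(\alpha)_l}$.

The operator $R$ commutes with $\Gamma\otimes\Gamma$ and satisfies the Yang--Baxter equation. So the transfer matrices $\mathcal T(u)=\str_0\Gamma_0^{-1}L(u)$ commute with each other. They preserve the weight spaces. Since $R(z,z)=P$, we have
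\[
\mathcal T(z_m)=R_{m,m+1}\cdots R_{m,d}\;\Gamma_m^{-1}\,R_{m,1}\cdots R_{m,m-1}.
\]

Let $t$ be a set of values of the variables at the vertices $1,\dots,n$. Call $t$ \emph{admissible} if $K(x,y)$ is finite and non-zero for any two distinct variables, including the $z_m$. Evaluation at an admissible $t$ makes $W_{\id}$ a covector $W(t)$ on $(\V^{\otimes d})_v$. The \emph{periplectic Bethe equations} are
\begin{equation}\label{eq:bethe}
\begin{aligned}
-\frac{g_{l-1}(x)\,g_l(x+\h)\,g_{l+1}(x-\h)}{g_{l-1}(x+\h)\,g_l(x-\h)\,g_{l+1}(x)}&=q_l
&&\text{for $x$ at a vertex $0<l<n$},\\
\frac{g_{n-1}(s)\,g_{n-1}(-s)}{g_{n-1}(\h+s)\,g_{n-1}(\h-s)}&=q_n
&&\text{for $s$ at vertex $n$}.
\end{aligned}
\end{equation}

\begin{theorem}
If $t$ is an admissible solution of \eqref{eq:bethe}, then
\[
W(t)\,\mathcal T(z_m)=\Lambda_mW(t),\qquad\Lambda_m=\frac{g_1(z_m-\h)}{g_1(z_m)},\qquad m=1,\dots,d.
\]
For $q$ in a non-empty Zariski open set, these covectors include a basis of the dual of $(\V^{\otimes d})_v$ in which all the operators $\mathcal T(u)$ are diagonal.
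\end{theorem}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:bethe}, the product $\prod_{y\ne x}K(y,x)/K(x,y)$ equals $q_l$ if $x$ is at a vertex $0<l<n$. It equals $(-1)^{v_n-1}q_n$ if $x$ is at vertex $n$, and $\Lambda_m$ if $x=z_m$.

Let $\sigma'$ and $\sigma''$ be obtained from the standard ordering by moving $m$ to the end and to the front, respectively. Compare the terms of $W_{\sigma',I}$ and $W_{\sigma'',I}$ that belong to the same division into blocks. Let $B$ be the block of $z_m$. Apart from the Koszul sign, the ratio of the two terms is
\[
\prod_{x\in B}\prod_{y\notin B}\frac{K(y,x)}{K(x,y)}=\prod_{x\in B}\prod_{y\ne x}\frac{K(y,x)}{K(x,y)} .
\]
If $I_m$ is odd, the Koszul sign is $(-1)^{v_n-1}$ and cancels the sign at vertex $n$. So in all cases the full ratio is $\Lambda_mq^{v(I_m)}$. Hence $W_{\sigma'}=\Lambda_mW_{\sigma''}\Gamma_m$ at $t$. By Theorem~\ref{thm:W} this says
\[
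W(t)\,R_{m,m+1}\cdots R_{m,d}=\Lambda_m\,W(t)\,R_{m-1,m}\cdots R_{1,m}\,\Gamma_m ,
\]
which is the first claim.

For completeness we deform from $q=0$, in the spirit of \cite{TV2}. Fix $J\in\mathcal I_v$, and let $t^J$ be the values of the variables at $p_J$. For a variable $x$ at a vertex $l>0$, let $x^-$ and $x^+$ be its predecessor and successor in its string. Put $\epsilon_x=K(x^-,x)$, and put $\epsilon_{x^+}=1$ if $x$ has no successor.

The $\epsilon_x$ vanish at $t^J$. Their Jacobian matrix there is triangular, with diagonal entries $\pm1$ or $-2z_m$. So they are local coordinates. By our assumptions on $z$ and $\h$, all other $K(x,y)$ are finite and non-zero at $t^J$. Near $t^J$ the Bethe equations therefore take the form
\[
\epsilon_x=q_l\,c_x(t)\,\epsilon_{x^+},
\]
where the $c_x$ are holomorphic and nowhere zero.

By the implicit function theorem this system has a holomorphic solution $t^J(q)$ with $t^J(0)=t^J$. For small $q\in(\C^\times)^n$, induction from the end of each string shows that all $\epsilon_x$ are non-zero. So $t^J(q)$ is admissible. The same induction shows that $\Lambda_m(t^J(q))$ equals $q^{-v(J_m)}$ times a holomorphic function that is non-zero at $q=0$. Hence the tuples $(\Lambda_1,\dots,\Lambda_d)$ of different words $J$ are different for generic small $q$.

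The matrix $W_{\id,I}(t^J(q))$ is holomorphic at $q=0$, and it is invertible there by Proposition~\ref{prop:interp}. So for $q$ in a non-empty Euclidean open set there are $|\mathcal I_v|$ admissible solutions with independent covectors and distinct tuples of eigenvalues. The set of $q$ with this property is constructible, so it contains a non-empty Zariski open set. For such $q$ the operators $\mathcal T(z_m)$ have simple joint spectrum. Every $\mathcal T(u)$ commutes with them, and is therefore diagonal in the same basis.
\end{proof}

\end{document}
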